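\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathbf V}
\newcommand{\dn}{\partial_n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\title{\textbf{Insensitizing semi-linear heat equations with respect to the domain: arbitrary geometries and a sharp condition for exactness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

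\begin{document}
\maketitle

\begin{abstract}
We study a heat equation with a globally Lipschitz nonlinearity, controlled on a set $\omega$ and observed on a set $\Theta$, both compactly contained in a bounded domain of $\R^N$. The control should make the $L^2$ norm of the observation insensitive, at first order, to deformations of the domain. Our first result is that, whatever the positions of $\omega$ and $\Theta$, a single control achieves this approximately for all deformations and exactly for any given finite-dimensional family of them. The proof shows that a control acting for a short time can imitate an arbitrary initial datum. Our second result concerns exact insensitization for all deformations when $N\ge2$. It is possible for every source term if $\Theta$ is Lipschitz and $\omega$ contains the outer boundary of $\Theta$. It is impossible for a generic source term as soon as $\overline\omega$ misses one point of that boundary.
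\end{abstract}

\noindent\textbf{Keywords}: insensitizing control, domain variations, semi-linear heat equation, unique continuation.

\smallskip
\noindent\textbf{MSC Classification}: 35K05, 35K58, 49K20, 93B05.

\section{Introduction}

\subsection{State of the art}

Insensitizing controls go back to J.-L.~Lions \cite{Lions}. For the semi-linear heat equation with uncertain initial data, approximate insensitization is due to Bodart and Fabre \cite{BF} and exact insensitization to de Teresa \cite{dT}. Both works assume that the control set $\omega$ meets the observation set $\Theta$. Disjoint sets are treated, for linear equations, in \cite{MOT,KdT}.

Lissy, Privat and Simpor\'e \cite{LPS} introduced the problem in which the domain itself is uncertain. For $\omega\cap\Theta\ne\emptyset$, they proved approximate insensitization for the semi-linear equation. For the linear equation they also proved exact insensitization for families of deformations of dimension one or two. They asked what happens for larger families, and when exact insensitization holds for all deformations.

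The closest later work is that of Ervedoza, Lissy and Privat \cite{ELP}, which deals with the linear equation. It combines approximate insensitization with exact insensitization for any finite-dimensional family in two situations. Either $\omega\cap\Theta\neq\emptyset$, or $\Theta$ is compactly contained in the domain and $\omega$ meets every component of the complement of $\overline\Theta$ that reaches the boundary. This leaves out, for example, a control placed in the hole of an annular $\Theta$. For exact insensitization, \cite{ELP} gives a positive answer if $\Theta\Subset\omega$, or if $\partial\Theta$ is smooth, connected and contained in $\omega$. It gives a negative answer if $\Theta$ is the whole domain. To our knowledge, no obstruction was known in the setting of \cite{LPS}, where $\Theta$ stays away from the boundary.

We work in that setting, with the semi-linear equation throughout. We remove every condition on the positions of $\omega$ and $\Theta$ from the approximate and finite-dimensional results, and we identify the geometric condition that governs the exact problem.

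Section \ref{s:main} states the results and Section \ref{s:red} reformulates the problem. Theorem \ref{th1} is proved in Section \ref{s:approx} and Theorem \ref{th2} in Section \ref{s:exact}. Section \ref{s:con} lists what remains open.

\subsection{The problem and the main results}\label{s:main}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set of class $C^2$, with outward normal $n$. Let $\omega,\Theta\Subset\Omega$ be nonempty open sets and let $T>0$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Let $f\in C^1(\R)$ satisfy $|f'|\le\ell$.

For $\V\in W^{3,\infty}(\R^N,\R^N)$ and small $\tau$, set $\Omega_\tau=(\mathrm{Id}+\tau\V)(\Omega)$. Given a source $\xi\in L^2((0,T)\times\R^N)$ and a control $h\in L^2((0,T)\times\omega)$, let $y_\tau$ solve
\[
\left\{\begin{array}{rcll}
\partial_ty_\tau-\Delta y_\tau+f(y_\tau)&=&\xi+h\one_\omega&\text{in }(0,T)\times\Omega_\tau,\\
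y_\tau&=&0&\text{on }(0,T)\times\partial\Omega_\tau,\\
y_\tau(0)&=&0&\text{in }\Omega_\tau,
\end{array}\right.
\]
and put
\[
\mathcal J'_h(\V)=\frac{d}{d\tau}\Big|_{\tau=0}\ \frac12\int_0^T\!\!\int_\Theta y_\tau^2\,dx\,dt .
\]
This derivative depends only on the restriction of $\xi$ to $Q$, so we take $\xi\in L^2(Q)$.

\begin{definition}[\cite{LPS}]
The control $h$ is \emph{exactly insensitizing} if $\mathcal J'_h=0$. It is \emph{insensitizing for a subspace} $\mathcal E\subset W^{3,\infty}(\R^N,\R^N)$ if $\mathcal J_h'=0$ on $\mathcal E$. It is \emph{$\varepsilon$-insensitizing} if $|\mathcal J'_h(\V)|\le\varepsilon$ whenever $\|\V\|_{W^{3,\infty}}\le1$.
\end{definition}

\begin{theorem}\label{th1}
Let $\xi\in L^2(Q)$, $\varepsilon>0$ and $\delta_0\in(0,T)$, and let $\mathcal E$ be a finite-dimensional subspace of $W^{3,\infty}(\R^N,\R^N)$. There is a control $h\in C_c^\infty((0,\delta_0)\times\omega)$ that is insensitizing for $\mathcal E$ and satisfies
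\[
|\mathcal J'_h(\V)|\le\varepsilon\,\|\V\cdot n\|_{L^\infty(\partial\Omega)}\qquad\text{for all }\V .
\]
In particular $h$ is $\varepsilon$-insensitizing.
\end{theorem}

Let $\cO$ be the union of the connected components of $\Omega\setminus\overline\Theta$ whose closure meets $\partial\Omega$. The set $K=\Omega\setminus\cO$ is compact; it is $\overline\Theta$ with its holes filled in. We call
\[
\Gamma=\partial K\subset\overline\Theta\cap\overline{\cO}
\]
the \emph{outer boundary} of $\Theta$.

\begin{theorem}\label{th2}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] If $\Gamma\not\subset\overline\omega$, the sources that admit an exactly insensitizing control form a meagre subset of $L^2(Q)$.
\item[(ii)] If $\Gamma\subset\omega$ and $\Theta$ is Lipschitz, every $\xi\in L^2(Q)$ admits an exactly insensitizing control. This control vanishes outside a compact subset of $\omega$.
\end{enumerate}
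\end{theorem}

Thus the hypothesis $\omega\cap\Theta\ne\emptyset$ is unnecessary for the approximate problem and insufficient for the exact one. Together the two theorems give a characterization.

\begin{corollary}\label{cor}
Let $\Theta$ be Lipschitz. Every $\xi\in L^2(Q)$ admits an exactly insensitizing control vanishing outside a compact subset of $\omega$ if and only if $N=1$ or $\Gamma\subset\omega$.
\end{corollary}

The obstruction in (i) also occurs for $C^\infty$ sources; see Proposition \ref{p:smooth}.

\subsection{Reduction to a coupled system}\label{s:red}

It will be useful to allow an initial datum $y^0\in H^1_0(\Omega)$. Consider
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
\partial_ty-\Delta y+f(y)&=&\xi+h\one_\omega&\text{in }Q,\\
-\partial_tq-\Delta q+f'(y)q&=&y\one_\Theta&\text{in }Q,\\
y=q&=&0&\text{on }\Sigma,\\
y(0)=y^0,\qquad q(T)&=&0&\text{in }\Omega.
\end{array}\right.
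\end{equation}
Both $y$ and $q$ belong to $W=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)\cap H^1_0(\Omega))$, and we set
\[
\U(y^0,h)=\int_0^T\dn y\,\dn q\,dt\in L^1(\partial\Omega).
\]
The shape derivative is computed in \cite[proof of Proposition 1.1]{LPS}:
\begin{equation}\label{der}
\mathcal J_h'(\V)=\int_{\partial\Omega}(\V\cdot n)\,\U(0,h)\,d\sigma .
\end{equation}
Hence $h$ is exactly insensitizing if and only if $\U(0,h)=0$.

We write $\|\cdot\|$ for the norm of $L^2(Q)$, and $\cL_a=\partial_t-\Delta+a$, $\cL_a^*=-\partial_t-\Delta+a$. The set $\B=\{a\in L^\infty(Q):|a|\le\ell\}$ carries the weak-$*$ topology, for which it is compact and metrizable. The distance $d$ to $\partial\Omega$ is $C^2$ in $\overline\Omega$ near $\partial\Omega$. We use four classical facts and their versions for reversed time. All constants in them are uniform in $a\in\B$.

\begin{enumerate}
\item[(F1)] The map $u\mapsto(\cL_au,u(0))$ is an isomorphism from $W$ onto $L^2(Q)\times H^1_0(\Omega)$. By the Aubin--Lions lemma, $u\mapsto(u,\dn u)$ is compact from $W$ to $L^2(Q)\times L^2(\Sigma)$. So if the potentials converge in $\B$ and the data converge weakly, then $u$ and $\dn u$ converge strongly in $L^2$. Likewise, $y$, $q$, $\dn y$ and $\dn q$ in \eqref{sys} converge strongly in $L^2$ when the data converge weakly.

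\item[(F2)] Put $p=3(N+2)$. Let $U\subset\R^N$ be open and $E\subset U\cap\overline\Omega$ compact. Suppose $u\in W$, $u(0)=0$, and $|\partial_tu-\Delta u|\le\ell|u|+F$ in $(0,T)\times(U\cap\Omega)$. Then the norms of $u$ and $\nabla u$ in $C^{1/3}([0,T]\times E)$ are at most $C(\|u\|+\|F\|_{L^p(Q)})$. This follows by bootstrap from the local $W^{2,1}_r$ estimates and embeddings of \cite[Chapters II and IV]{LSU}.

\item[(F3)] Let $P_t$ be the heat kernel of $\R^N$. Let $\cL_au=F$ in $(0,T)\times\R^N$, with $F\in L^2$ and $u(0)=0$. If $F\ge0$, the ratio of $u(t)$ to $\int_0^tP_{t-s}*F(s)\,ds$ lies between $e^{-\ell T}$ and $e^{\ell T}$. By the Cauchy--Schwarz inequality it follows, for $F$ of any sign, that
\[
|u(t,x)|\le C_re^{-r^2/(8t)}\|F\|_{L^2}\quad\text{if }F=0\text{ in }(0,T)\times B(x,r).
\]

\item[(F4)] Let $U$ be open and connected, and let $u\in L^2(0,T;H^2_{\rm loc}(U))$ solve $\cL_au=0$. If $u$ vanishes in $(0,T)\times U'$ for a nonempty open $U'\subset U$, then $u=0$ \cite{SS}.
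\end{enumerate}

Since $\Theta\Subset\Omega$, (F2) gives
\begin{equation}\label{hold}
\|\dn v\|_{C^{1/3}(\overline\Sigma)}\le C\|G\|\qquad\text{if }v\in W,\ \ \cL_b^*v=G\one_\Theta,\ \ v(T)=0,\ \ b\in\B .
\end{equation}
By (F1) and Ascoli's theorem, the map $y\mapsto\dn q$ defined by the second equation of \eqref{sys} is therefore continuous from $L^2(Q)$ to $C(\overline\Sigma)$.

\section{Approximate and finite-dimensional insensitization}\label{s:approx}

The proofs in \cite{LPS,ELP} steer the pair $(\dn y,\dn q)$ close to an arbitrary target, and this is where their geometric hypotheses enter. We need less. We show that, in every geometry, the pair can be steered close to the traces produced by any initial datum. We then choose that datum.

\subsection{An auxiliary linear problem}

The following Carleman inequality, and its proof by conjugation to the Hermite operator, are known; see \cite{Es,KT}. We include the short argument.

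\begin{lemma}\label{l:carl}
Let $\gamma\in\frac{N+1}4+\frac12\mathbb Z$. If $u\in H^1(\R;L^2(\R^N))\cap L^2(\R;H^2(\R^N))$ has compact support in $(0,\infty)\times\R^N$, then
\[
\big\|t^{-\gamma}e^{-|x|^2/(8t)}u\big\|_{L^2}\le4\,\big\|t^{1-\gamma}e^{-|x|^2/(8t)}(\partial_t+\Delta)u\big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Write $u=t^{\gamma-(N+2)/4}e^{|x|^2/(8t)}w(\sigma,X)$, with $\sigma=\log t$ and $X=x/\sqrt t$. The inequality becomes
\[
\|w\|_{L^2}\le4\|\partial_\sigma w+(\gamma-\tfrac12-\mathcal H)w\|_{L^2},\qquad\mathcal H=-\Delta_X+\tfrac1{16}|X|^2 .
\]
The two terms on the right are orthogonal. The spectrum of $\mathcal H$ is $\{\frac N4+\frac k2:k=0,1,\dots\}$, and its distance from $\gamma-\frac12$ is at least $\frac14$.
\end{proof}

The next lemma adapts the space-like unique continuation argument of \cite{EF} to a forward-backward system. The coupling term is so small near $t=0$ that its location does not matter.

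\begin{lemma}\label{l:flat}
Let $a,b\in\B$, $\delta\in(0,T)$ and $\varphi,\psi\in L^2(Q)$, with $\varphi$ extended by $0$ to $t<0$. Assume that, in the sense of distributions,
\[
\cL_b\varphi=0\ \text{ in }(-\infty,\delta)\times\Omega,\qquad\cL_a^*\psi=\varphi\one_\Theta\ \text{ in }(0,\delta)\times\Omega,
\]
and that $\psi=0$ in $(0,\delta)\times\omega$. Then every point of $\Omega$ has a neighbourhood $U$ such that, for some $c,C>0$,
\begin{equation}\label{flat}
\|\psi\|_{L^2((0,t)\times U)}\le Ce^{-c/t}\qquad\text{for all small }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
By interior regularity, $\varphi$ and $\psi$ have one time derivative and two space derivatives in $L^2((0,\delta/2)\times\Omega')$ for each $\Omega'\Subset\Omega$. Moreover $\varphi(0)=0$.

The set $Z$ of points where the conclusion holds is open and contains $\omega$. Since $\Omega$ is connected, it suffices to show that $Z$ is closed in $\Omega$. Let $x_1\in\Omega\cap\overline Z$ and choose $R$ with $\overline B(x_1,4R)\subset\Omega$. Applying (F3) to $\varphi$ times a cut-off function gives $c_1>0$ such that
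\begin{equation}\label{phi}
|\varphi(t,x)|\le Ce^{-c_1/t}\qquad\text{in }(0,\delta/2)\times B(x_1,3R).
\end{equation}

Let $x_0\in Z\cap B(x_1,R)$, and fix $t_1\in(0,\delta/2)$ with $8\ell t_1\le1$. Take $\chi\in C_c^\infty(B(x_0,2R))$ equal to $1$ on $B(x_0,R)$. Take a smooth $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. We apply Lemma \ref{l:carl}, centred at $x_0$ and with $\gamma\ge1$, to
\[
u=(1-\beta(t/\epsilon))\,\beta(t/t_1)\,\chi(x)\,\psi .
\]
Let $m=t^{-\gamma}e^{-|x-x_0|^2/(8t)}$. The terms of $(\partial_t+\Delta)u$ are estimated as follows.
\begin{itemize}
\item The term $au$ is absorbed by the left side, since $4\ell t_1\le\frac12$.
\item The derivative of $\beta(t/\epsilon)$ contributes at most $C\|m\chi\psi\|_{L^2((\epsilon/2,\epsilon)\times\Omega)}$. For fixed $\gamma$ this tends to $0$ with $\epsilon$. Indeed, \eqref{flat} applies near $x_0$, and $m$ is exponentially small away from $x_0$.
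\item The derivative of $\beta(t/t_1)$ contributes at most $C(2/t_1)^\gamma$.
\item By \eqref{phi}, the source $\varphi\one_\Theta$ and the derivatives of $\chi$ contribute at most
\[
C\sup_{t>0}t^{-\gamma}e^{-c_2/t}=C\Big(\frac{\gamma}{ec_2}\Big)^\gamma,\qquad c_2=\min(c_1,R^2/8).
\]
\end{itemize}
Letting $\epsilon\to0$, we obtain
\[
\|m\psi\|_{L^2((0,t_1/2)\times B(x_0,R))}\le C(D\gamma)^\gamma,\qquad D=\max\Big(\frac2{t_1},\frac1{ec_2}\Big),
\]
with $C$ independent of $\gamma$. Note that $D$ does not depend on $x_0$.

Put $\rho=\min(R,\sqrt{2/(eD)})$. For small $t$, choose an admissible $\gamma$ in $[\frac1{eDt}-1,\frac1{eDt}]$. On $(t/2,t)\times B(x_0,\rho)$ we have $m\ge t^{-\gamma}e^{-\rho^2/(4t)}$, so
\[
\|\psi\|_{L^2((t/2,t)\times B(x_0,\rho))}\le Ce^{\rho^2/(4t)}(D\gamma t)^\gamma\le C'e^{-1/(2eDt)} .
\]
Summing over dyadic intervals shows that $B(x_0,\rho)\subset Z$. As $\rho$ does not depend on $x_0$, we may take $|x_0-x_1|<\rho$. Hence $x_1\in Z$.
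\end{proof}

For $a,b\in\B$, $u^0\in H^1_0(\Omega)$ and $h\in L^2(Q)$, let $u,v\in W$ solve
\begin{equation}\label{lin}
\cL_au=h,\quad u(0)=u^0,\qquad\cL_b^*v=u\one_\Theta,\quad v(T)=0 .
\end{equation}
For $\delta\in(0,T)$, put $Y_\delta=L^2(\Sigma)\times L^2(\Sigma)\times L^2((\delta,T)\times\Omega)$ and
\[
\Lambda^\delta_{a,b}(u^0,h)=\big(\dn u,\ \dn v,\ u|_{(\delta,T)\times\Omega}\big)\in Y_\delta .
\]

\begin{proposition}\label{p:lin}
For all $a,b\in\B$, $\delta\in(0,T)$ and $u^0\in H^1_0(\Omega)$,
\[
\inf\big\{\|\Lambda_{a,b}^\delta(u^0,h)\|_{Y_\delta}:h\in C_c^\infty((0,\delta)\times\omega)\big\}=0 .
\]
\end{proposition}

\begin{proof}
Let $g=(g_1,g_2,g_3)\in Y_\delta$ be orthogonal to $\Lambda^\delta_{a,b}(0,h)$ for all such $h$. We must show that $g$ is orthogonal to $\Lambda^\delta_{a,b}(u^0,0)$. Extend $g_3$ by $0$ to $t<\delta$.

By (F1) there is $\varphi\in L^2(Q)$ such that
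\[
\int_\Sigma g_2\,\dn v=\int_Q\varphi\,\cL_b^*v\qquad\text{for all }v\in W\text{ with }v(T)=0 .
\]
Again by (F1), there are $\psi\in L^2(Q)$ and $\psi_0\in H^{-1}(\Omega)$ such that
\begin{equation}\label{dual}
\int_\Sigma g_1\,\dn u+\int_Q(\varphi\one_\Theta+g_3)u=\int_Q\psi\,\cL_au+\langle\psi_0,u(0)\rangle\qquad\text{for all }u\in W .
\end{equation}
Consequently $\langle g,\Lambda^\delta_{a,b}(u^0,h)\rangle=\int_Q\psi h+\langle\psi_0,u^0\rangle$. In particular $\psi=0$ in $(0,\delta)\times\omega$. Testing with $v\in C_c^\infty((-\infty,\delta)\times\Omega)$ and $u\in C_c^\infty((0,\delta)\times\Omega)$ shows that Lemma \ref{l:flat} applies.

Now take $u=\beta(t/\epsilon)\zeta(x)$ in \eqref{dual}, with $\zeta\in C_c^\infty(\Omega)$ and $\beta$ as above. The left side tends to $0$ with $\epsilon$. So does $\int_Q\psi\,\cL_au$, by \eqref{flat} and the bound $\|\cL_au\|\le C\epsilon^{-1/2}$. Thus $\langle\psi_0,\zeta\rangle=0$ for every $\zeta$, and $\psi_0=0$.
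\end{proof}

\subsection{The semi-linear case: imitating an initial datum}

We linearize in the usual way \cite{FPZ,BF}. A partition of unity makes the fixed point problem finite-dimensional. Let $S$ be the closed unit ball of $\R^M$.

\begin{proposition}\label{p:imit}
Let $s\mapsto y^0_s$ be continuous from $S$ to $H^1_0(\Omega)$, and let $\eta>0$ and $\delta_0\in(0,T)$. There are a finite-dimensional compact convex set $\mathcal C\subset C_c^\infty((0,\delta_0)\times\omega)$ and a continuous map $H:\mathcal C\times S\to\mathcal C$ such that
\begin{equation}\label{imit}
h=H(h,s)\quad\Longrightarrow\quad\|\U(0,h)-\U(y^0_s,0)\|_{L^1(\partial\Omega)}\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\delta_0)$. By Proposition \ref{p:lin}, for each $(a,b,s)\in\B\times\B\times S$ there is $h\in C_c^\infty((0,\delta)\times\omega)$ with $\|\Lambda^\delta_{a,b}(-y^0_s,h)\|_{Y_\delta}<\delta$. By (F1), the same $h$ works in a neighbourhood of $(a,b,s)$. Compactness gives finitely many such controls $h_j$ and a continuous partition of unity $(\rho_j)$ subordinate to the corresponding neighbourhoods. By convexity,
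\begin{equation}\label{part}
\Big\|\Lambda^\delta_{a,b}\Big(-y_s^0,\sum_j\rho_j(a,b,s)h_j\Big)\Big\|_{Y_\delta}<\delta\qquad\text{on }\B\times\B\times S .
\end{equation}

Let $\mathcal C$ be the convex hull of the $h_j$. For $(h,s)\in\mathcal C\times S$, let $(y,q)$ and $(y_s,q_s)$ solve \eqref{sys} with the data $(0,h)$ and $(y^0_s,0)$ respectively. Put
\[
a=\int_0^1f'(\sigma y+(1-\sigma)y_s)\,d\sigma,\qquad b=f'(y),\qquad H(h,s)=\sum_j\rho_j(a,b,s)h_j .
\]
The map $H$ is continuous.

Suppose that $h=H(h,s)$. Then $u=y-y_s$ solves the first equation of \eqref{lin} with $u^0=-y^0_s$. Let $v$ solve the second. The function $r=q-q_s-v$ satisfies $\cL_b^*r=(f'(y_s)-f'(y))q_s$ and $r(T)=0$. So \eqref{part} and (F1) give $\|y-y_s\|_{L^2((\delta,T)\times\Omega)}\le\delta$ and
\begin{equation}\label{err}
\|\dn y-\dn y_s\|_{L^2(\Sigma)}+\|\dn q-\dn q_s\|_{L^2(\Sigma)}\le2\delta+C\|(f'(y)-f'(y_s))q_s\| ,
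\end{equation}
with $C$ independent of $\delta$.

We claim that \eqref{imit} holds once $\delta$ is small enough. Otherwise there are fixed points violating it along a sequence $\delta\to0$, and we may assume that $s\to s_*$. Then $y_s\to y_{s_*}$ and $q_s\to q_{s_*}$ in $L^2(Q)$, and $y\to y_{s_*}$ in measure on $Q$. As $f'$ is bounded and continuous, the right side of \eqref{err} tends to $0$. The traces $\dn y_s$ and $\dn q_s$ are bounded in $L^2(\Sigma)$. Hence $\U(0,h)-\U(y^0_s,0)\to0$ in $L^1(\partial\Omega)$, a contradiction.
\end{proof}

\subsection{Choice of the initial datum}

We first use a large positive datum to keep $\dn q(0,\cdot)$ away from zero. We then add a thin boundary layer. This layer puts an approximate Dirac mass at $t=0$ into $\dn y$ and hardly changes $q$. Let $A$ be the positive Dirichlet Laplacian on $\Omega$.

\begin{proposition}\label{p:init}
Let $\nu_1,\dots,\nu_M\in L^1(\partial\Omega)$ and $\eta>0$. There is an affine map $s\mapsto y^0_s\in H^1_0(\Omega)$ such that
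\[
\Big\|\U(y^0_s,0)-\sum_{i=1}^Ms_i\nu_i\Big\|_{L^1(\partial\Omega)}\le\eta\qquad\text{for all }s\in S .
\]
\end{proposition}

\begin{proof}
Throughout this proof $h=0$.

\emph{Step 1: a datum for which $\dn q(0,\cdot)<0$.}
Let $e_1>0$ be the first eigenfunction of $A$, with eigenvalue $\lambda_1$. For $\lambda>0$, let $(\bar y,\bar q)$ solve \eqref{sys} with $y^0=\lambda e_1$, and let $\tilde y$ be the state with $y^0=0$. Then $\bar y=\tilde y+\lambda u$, where $\cL_au=0$ for some $a\in\B$ and $u(0)=e_1$. By comparison, $u\ge\underline u:=e^{-(\ell+\lambda_1)t}e_1$.

Split $\bar q=q_1+\lambda q_2$ according to the sources $\tilde y\one_\Theta$ and $u\one_\Theta$, keeping the potential $f'(\bar y)$. By \eqref{hold}, $|\dn q_1|\le C$ uniformly in $\lambda$. By comparison, $q_2\ge\underline q$, where $\underline q\in W$ solves $\cL_\ell^*\underline q=\underline u\one_\Theta$ and $\underline q(T)=0$. Hence $\dn q_2\le\dn\underline q$. The function $\underline q$ is positive in $[0,T)\times\Omega$ and does not depend on $\lambda$. Hopf's lemma gives $\dn\underline q(0,\cdot)\le-c<0$ on $\partial\Omega$. We may therefore fix $\lambda$ so large that the continuous function $\bar g=\dn\bar q(0,\cdot)$ is negative on $\partial\Omega$.

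Put $\bar\U=\U(\lambda e_1,0)$. Since $\bar g$ does not vanish, we can choose $\phi_0,\dots,\phi_M\in C^\infty(\R^N)$ such that $\phi_0\bar g$ is close to $-\bar\U$ and $\phi_i\bar g$ is close to $\nu_i$ in $L^1(\partial\Omega)$. With $\phi^s=\phi_0+\sum_is_i\phi_i$, we can thus arrange that
\begin{equation}\label{target}
\Big\|\bar\U+\phi^s\bar g-\sum_is_i\nu_i\Big\|_{L^1(\partial\Omega)}\le\frac\eta2\qquad\text{for all }s\in S .
\end{equation}

\emph{Step 2: the boundary layer.}
With $\beta$ as before and $k$ large, the function $-\phi_i\,d\,\beta(kd)$ lies in $H^2\cap H^1_0$. Its normal derivative is $\phi_i$ and its $H^1$ norm is $O(k^{-1/2})$. Approximating it in $H^2$, we find finite linear combinations $z_{i,k}$ of eigenfunctions of $A$ such that, with $z_k=z_{0,k}+\sum_is_iz_{i,k}$,
\[
\|z_k\|_{H^1(\Omega)}\to0,\qquad\dn z_k\to\phi^s\ \text{ in }L^2(\partial\Omega).
\]
These limits, and all those below, are uniform in $s\in S$.

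Let $(y_k,q_k)$ solve \eqref{sys} with $y^0=\lambda e_1+Az_k$, and put $w_k(t)=Ae^{-tA}z_k$. By the spectral theorem, $\|w_k\|\le C\|z_k\|_{H^1}\to0$. The remainder $r_k=y_k-\bar y-w_k$ vanishes at $t=0$ and satisfies $|\partial_tr_k-\Delta r_k|\le\ell(|r_k|+|w_k|)$. Hence $r_k\to0$ in $W$, and $y_k\to\bar y$ in $L^2(Q)$. It follows that $g_k=\dn q_k$ is bounded in $C^{1/3}(\overline\Sigma)$ and tends uniformly to $\dn\bar q$.

Now write
\[
\U(\lambda e_1+Az_k,0)=\int_0^T(\dn\bar y+\dn r_k)g_k\,dt+g_k(0)\int_0^T\dn w_k\,dt+\int_0^T(g_k(t)-g_k(0))\,\dn w_k\,dt .
\]
The first term tends to $\bar\U$ in $L^1(\partial\Omega)$. The second tends to $\bar g\phi^s$, because
\[
\int_0^T\dn w_k\,dt=\dn z_k-\dn e^{-TA}z_k\longrightarrow\phi^s\quad\text{in }L^2(\partial\Omega).
\]
For the third, the trace inequality and the spectral theorem give
\[
\|\dn w_k(t)\|_{L^2(\partial\Omega)}\le C\|w_k(t)\|_{H^1}^{1/2}\|w_k(t)\|_{H^2}^{1/2}\le Ct^{-5/4}\|z_k\|_{H^1}.
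\]
Its norm is thus at most $C\|z_k\|_{H^1}\int_0^Tt^{1/3-5/4}\,dt$, which tends to $0$. By \eqref{target}, the choice $y^0_s=\lambda e_1+Az_k$ works for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

As in \cite{ELP}, the exact constraints are obtained from Brouwer's theorem. Enlarging $\mathcal E$ if necessary, we assume that $\{\V\cdot n:\V\in\mathcal E\}$ is nonzero. Let $\nu_1,\dots,\nu_M$ be a basis of this space, orthonormal in $L^2(\partial\Omega)$. Put $\kappa=\frac12\varepsilon|\partial\Omega|^{-1/2}$, and choose $\eta\in(0,\varepsilon/4]$ with
\[
2\eta\Big(\sum_i\|\nu_i\|_{L^\infty}^2\Big)^{1/2}<\kappa .
\]
Apply Proposition \ref{p:init} to $\kappa\nu_1,\dots,\kappa\nu_M$, and then Proposition \ref{p:imit} to the resulting family $y^0_s$. Define $m(h)\in\R^M$ by $m_i(h)=\kappa^{-1}\int_{\partial\Omega}\nu_i\,\U(0,h)\,d\sigma$, and let $\Pi$ be the projection of $\R^M$ onto $S$.

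The continuous map
\[
(h,s)\longmapsto\big(H(h,s),\ \Pi(s-m(h))\big)
\]
of $\mathcal C\times S$ into itself has a fixed point $(h,s)$. Since $h=H(h,s)$,
\[
\Big\|\U(0,h)-\kappa\sum_is_i\nu_i\Big\|_{L^1(\partial\Omega)}\le2\eta .
\]
This has two consequences. First, $\|\U(0,h)\|_{L^1(\partial\Omega)}\le\varepsilon$. Second, $|s-m(h)|<1$, so that $s=\Pi(s-m(h))=s-m(h)$ and $m(h)=0$. Formula \eqref{der} concludes the proof.\qed

\section{Exact insensitization}\label{s:exact}

\subsection{Comments on the geometric condition}

The equation $\U(0,h)=0$ is quadratic, and the time integral might be expected to vanish through cancellations. We show that for a generic source it vanishes only if $\dn q=0$, in which case $q=0$ in $\cO$. The following lemma then constrains the final state on $\Gamma$.

\begin{lemma}\label{l:sign}
Let $b\in\B$ and $y\in L^2(Q)$, and let $q\in W$ solve $\cL_b^*q=y\one_\Theta$, $q(T)=0$. Suppose that $y\ge1$ a.e.\ in $(T-r,T)\times B(x_0,r)$ for some $x_0\in\Gamma$ and some small $r>0$. Then $\dn q$ does not vanish identically on $\Sigma$.
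\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B(x_0,r))$ with $\chi\ge0$ and $\chi=1$ on $B(x_0,r/2)$. In $(T-r,T)\times\R^N$ we have $\cL_b^*(\chi q)=\chi y\one_\Theta+F$, where $F\in L^2$ vanishes for $|x-x_0|<r/2$. The set $\Theta\cap B(x_0,r/16)$ is open and nonempty. We apply (F3) to each of the two source terms. For the first we keep only the points of that set and the times in $(T-\sigma/2,T)$. For $x\in B(x_0,r/16)$ and $0<\sigma<r$ this gives
\[
q(T-\sigma,x)\ge c\,\sigma^{1-N/2}e^{-r^2/(128\sigma)}-Ce^{-r^2/(72\sigma)} .
\]
The right side is positive for small $\sigma$, and $B(x_0,r/16)$ meets $\cO$. So $q\not\equiv0$ in $(0,T)\times\cO$.

If $\dn q=0$, the extension of $q$ by zero solves $\cL_b^*q=0$ in $(0,T)\times(\R^N\setminus\overline\Theta)$. Then (F4) gives $q=0$ in $(0,T)\times\cO$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th2} (i)}

A mismatch of regularity also drives the counterexample of \cite{ELP} for $\Theta=\Omega$. Here we need two such mismatches, one on $\partial\Omega$ and one on $\Gamma$.

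In this subsection $y^0=0$. For an integer $m\ge1$, consider the sources $\xi$ admitting an exactly insensitizing control with $\|h\one_\omega\|\le m$. Let $\mathcal X_m$ consist of those for which such a control can be found with $\max_{\overline\Sigma}|\dn q|\ge1/m$. Let $\mathcal Y_m$ consist of those for which it can be found with $\dn q=0$. Every exactly insensitizable source lies in one of these sets. They are closed, by weak compactness of the controls, (F1) and \eqref{hold}. It remains to show that their interiors are empty.

Suppose that one of them has an interior point $\xi_0$. We may take $\xi_0\in L^\infty(Q)$. Consider any sequence $w_k\in W$ with
\begin{equation}\label{wk}
w_k(0)=0,\qquad\|w_k\|_W+\|w_k\|_{L^p(Q)}\to0 .
\end{equation}
For large $k$, the source $\xi_k=\xi_0+\partial_tw_k-\Delta w_k$ belongs to the same set. Let $h_k$ be a corresponding control and $(y_k,q_k)$ the solution of \eqref{sys}. The functions $\tilde y_k=y_k-w_k$ are bounded in $L^2(Q)$. Outside $\overline\omega$ they satisfy
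\[
|\partial_t\tilde y_k-\Delta\tilde y_k|\le\ell|\tilde y_k|+\ell|w_k|+|f(0)|+|\xi_0| .
\]
By (F2), for every compact $E\subset\overline\Omega\setminus\overline\omega$,
\begin{equation}\label{bdd}
\tilde y_k\text{ and }\nabla\tilde y_k\text{ are bounded in }C([0,T]\times E).
\end{equation}

We now choose $w_k$. For large $\mu$ put $\vartheta_\mu(r)=1-\beta(-(2\mu)^{-1}\log r)$. This function equals $1$ for $r\le e^{-2\mu}$ and $0$ for $r\ge e^{-\mu}$, and $r|\vartheta_\mu'|+r^2|\vartheta_\mu''|\le C/\mu$. Because $N\ge2$,
\begin{equation}\label{cap}
\mu^{-2}\int_{e^{-2\mu}}^{e^{-\mu}}r^{N-3}\,dr\le\frac1\mu .
\end{equation}

\paragraph{The sets $\mathcal X_m$.}
As $N\ge2$, the boundary $\partial\Omega$ has no isolated point. So there is a sequence $(\alpha_j,x_j)$, dense in $L^2(0,T)\times\partial\Omega$, with $\alpha_j\in C_c^\infty(0,T)$ and with the $x_j$ distinct. Put
\[
z_{j,\mu}(x)=-d(x)\,\vartheta_\mu(|x-x_j|).
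\]
This $C^2$ function vanishes on $\partial\Omega$, and $\dn z_{j,\mu}(x_j)=1$. Since $d(x)\le|x-x_j|$, \eqref{cap} gives $\|z_{j,\mu}\|_{H^2}^2\le C/\mu$. Also $|z_{j,\mu}|\le e^{-\mu}$. Set
\[
w_k(t,x)=k\sum_{j\le k}\alpha_j(t)\,z_{j,\mu_k}(x),
\]
with $\mu_k$ so large that the $k$ spatial supports are disjoint and \eqref{wk} holds. Then $\dn w_k(t,x_j)=k\alpha_j(t)$ for $j\le k$.

By \eqref{hold}, a subsequence of $g_k=\dn q_k$ converges uniformly to some $g$ with $\max|g|\ge1/m$. The function $\int_0^T(\dn w_k+\dn\tilde y_k)g_k\,dt$ is continuous on $\partial\Omega$ and zero almost everywhere. It therefore vanishes at $x_j$. By \eqref{bdd},
\[
k\,\Big|\int_0^T\alpha_j(t)\,g_k(t,x_j)\,dt\Big|\le C\qquad\text{for }k\ge j .
\]
Hence $\int_0^T\alpha_j(t)g(t,x_j)\,dt=0$ for every $j$. By density $g=0$, a contradiction.

\paragraph{The sets $\mathcal Y_m$.}
Choose $x_0\in\Gamma\setminus\overline\omega$ and put $\varrho=((T-t)^2+|x-x_0|^4)^{1/4}$. For large $\mu$, the function $\vartheta_\mu(\varrho)$ belongs to $W$ and vanishes at $t=0$. Its time derivative and its second space derivatives are bounded by $C/(\mu\varrho^2)$ and supported in $\{e^{-2\mu}\le\varrho\le e^{-\mu}\}$. The set $\{\varrho<r,\ t<T\}$ has measure $cr^{N+2}$. By \eqref{cap}, $\vartheta_\mu(\varrho)\to0$ in $W$, and it also tends to $0$ in $L^p(Q)$.

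So $w_k=k\,\vartheta_{\mu_k}(\varrho)$ satisfies \eqref{wk} if $\mu_k$ grows fast enough. By \eqref{bdd}, $y_k\ge k-C$ in a neighbourhood of $(T,x_0)$, with $C$ independent of $k$. For large $k$, Lemma \ref{l:sign} contradicts $\dn q_k=0$.\qed

\subsection{Proof of Theorem \ref{th2} (ii)}

We follow the idea in \cite{ELP} of using $y$ as a control that makes $q$ vanish outside $K$. Since $f'(y)$ is merely bounded, we construct $y$ by duality, with estimates that are uniform in the potential.

\paragraph{Step 1: cut-off functions.}
Near a point of $\Gamma$, the complement of $\overline\Theta$ is one side of a Lipschitz graph. That side is connected and meets $\cO$, so it lies in $\cO$. Hence $\Gamma$ has an open neighbourhood $\mathcal N\Subset\omega$ with $\mathcal N\cap\inter K\subset\Theta$. This is the only use of the regularity of $\Theta$. Choose
\begin{itemize}
\item $\rho$ with $1-\rho\in C_c^\infty(\omega)$ and $\rho=0$ in $\mathcal N$;
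\item $\chi\in C_c^\infty(\inter K)$ equal to $1$ near $K\setminus\mathcal N$, so that $\supp\nabla\chi\subset\omega\cap\Theta$;
\item $\theta\in C_c^\infty(\omega\cap\Theta)$ with $0\le\theta\le1$ and $\theta=1$ on $\supp\nabla\chi$.
\end{itemize}
Let $\tilde y$ be the state with $y^0=0$ and $h=0$, and put $y_1=\rho\tilde y$. Then $y_1\one_\Theta=\chi y_1\one_\Theta$.

\paragraph{Step 2: the linear problem.}
For $b\in\B$, let $X_b$ be the space of $\varphi\in W$ with $\varphi(0)=0$ and $\cL_b\varphi=0$ a.e.\ in $(0,T)\times K$. If $q\in W$ solves $\cL_b^*q=G$ and $q(T)=0$, then $\int_QG\varphi=\int_Qq\,\cL_b\varphi$. For $\varphi\in X_b$, the function $\cL_b\varphi$ is an arbitrary element of $L^2((0,T)\times\cO)$. Hence $q=0$ in $(0,T)\times\cO$ if and only if $G$ is orthogonal to $X_b$.

Let $\varphi\in X_b$ and $\zeta\in C_c^\infty(\inter K)$. Multiplying the equation by $\zeta^2\varphi$ gives
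\[
\frac12\frac d{dt}\int_\Omega\zeta^2\varphi^2+\int_\Omega|\nabla(\zeta\varphi)|^2=\int_\Omega|\nabla\zeta|^2\varphi^2-\int_\Omega b\zeta^2\varphi^2 .
\]
By Gronwall's lemma, $\|\zeta\varphi\|+\|\nabla(\zeta\varphi)\|\le C\|\varphi\nabla\zeta\|$. Taking $\zeta=\chi$ and then $\zeta=\theta^3$, we find
\[
\|\chi\varphi\|+\|\theta^3\nabla\varphi\|\le C\|\theta^2\varphi\| .
\]
Moreover $\cL_b(\theta^4\varphi)=-8\theta^3\nabla\theta\cdot\nabla\varphi-\varphi\Delta(\theta^4)$, and $|\Delta(\theta^4)|\le C\theta^2$. Therefore, uniformly in $b\in\B$,
\begin{equation}\label{obs}
\Big|\int_Qy_1\one_\Theta\varphi\Big|\le C\|\theta^2\varphi\|,\qquad\|\theta^4\varphi\|_W\le C\|\theta^2\varphi\| .
\end{equation}

By the first inequality and the Riesz theorem, there is $\psi$ in the $L^2$ closure of $\theta^2X_b$ such that $\|\psi\|\le C$ and $y_1\one_\Theta+\theta^2\psi$ is orthogonal to $X_b$. By the second inequality, $\theta^2\psi$ belongs to
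\[
\mathcal K=\{w\in W:\ w(0)=0,\ \ \supp w\subset[0,T]\times\supp\theta,\ \ \|w\|_W\le C_0\},
\]
where $C_0$ does not depend on $b$.

\paragraph{Step 3: the fixed point.}
The set $\mathcal K$ is convex and compact in $L^2(Q)$. For $w\in\mathcal K$, let $\Psi(w)$ be the set of $w'\in\mathcal K$ for which the solution $q\in W$ of
\[
\cL^*_{f'(y_1+w)}q=y_1\one_\Theta+w',\qquad q(T)=0,
\]
vanishes in $(0,T)\times\cO$. This set is convex, and it is nonempty by Step 2. The graph of $\Psi$ is closed by (F1). The Kakutani--Fan--Glicksberg theorem gives $w\in\Psi(w)$.

Put $y=y_1+w$ and $h=\partial_ty-\Delta y+f(y)-\xi\in L^2(Q)$. Outside the compact subset $\supp(1-\rho)\cup\supp\theta$ of $\omega$ we have $y=\tilde y$, so $h=0$ there. Since $y\one_\Theta=y_1\one_\Theta+w$, the pair $(y,q)$ solves \eqref{sys} with $y^0=0$. As $q$ vanishes near $\partial\Omega$, we get $\U(0,h)=0$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
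If $N=1$, apply Theorem \ref{th1} with a space $\mathcal E$ whose normal traces give all functions on the two-point set $\partial\Omega$. If $N\ge2$ and $\Gamma\subset\omega$, apply Theorem \ref{th2} (ii). If $N\ge2$ and $\Gamma\not\subset\omega$, exhaust $\omega$ by open sets $\omega_j\Subset\omega$. Theorem \ref{th2} (i) applies to each $\omega_j$. By Baire's theorem, the union of the resulting meagre sets is not all of $L^2(Q)$.
\end{proof}

\subsection{A smooth counterexample}

\begin{proposition}\label{p:smooth}
Let $f=0$ and $N\ge2$. Suppose that $\partial\Omega$ is real analytic, and that $\Gamma$ is a real analytic hypersurface near some $x_0\in\Gamma\setminus\overline\omega$. Then some $\xi\in C^\infty(\overline Q)$ admits no exactly insensitizing control.
\end{proposition}

\begin{proof}
Let $(\alpha_j)\subset C_c^\infty(0,T)$ be dense in $L^2(0,T)$. Choose $\phi_j\in C^\infty(\partial\Omega)$ with disjoint supports, each nontrivial on every component of $\partial\Omega$. Require also that each component contain a nonempty open set on which all the $\phi_j$ vanish. If $c_j>0$ decreases fast enough, there is $Y\in C^\infty(\overline Q)$ with $Y(0)=0$ and
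\[
Y=0,\qquad\dn Y=\sum_jc_j\alpha_j(t)\phi_j(x)\qquad\text{on }\Sigma .
\]
By modifying $Y$ near $(T,x_0)$, we can also ensure that $Y(T)|_\Gamma$ is not analytic at $x_0$. Put $\xi=\partial_tY-\Delta Y$.

Suppose that $h$ is exactly insensitizing, and write $y=Y+u$. Near $\partial\Omega$, the functions $u$ and $q$ solve homogeneous heat equations with zero Dirichlet data. Extending their source terms by zero, we may assume this for all $t\in\R$. Such solutions are analytic in $x$ up to an analytic boundary, locally uniformly in $t$ \cite{KN}. Thus $\int_0^T\dn u\,\dn q\,dt$ is analytic on $\partial\Omega$. It vanishes on the open sets where all the $\phi_j$ vanish, hence everywhere.

The equation $\U(0,h)=0$ now gives $\phi_j\int_0^T\alpha_j\dn q\,dt=0$ for each $j$. By analyticity and density, $\dn q=0$. The state $y$ is continuous near $(T,x_0)$. Lemma \ref{l:sign}, applied to multiples of $(y,q)$ of either sign, shows that $y(T)=0$ on $\Gamma$ near $x_0$. So $Y(T)=-u(T)$ there. But $u(T)$ is analytic near $x_0$, since $x_0\notin\overline\omega$. This contradicts the choice of $Y$.
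\end{proof}

\section{Conclusion}\label{s:con}

For $\omega,\Theta\Subset\Omega$, approximate and finite-dimensional insensitization always hold for the semi-linear heat equation. In dimension $N\ge2$, exact insensitization for all sources is governed by whether the control set covers the outer boundary of $\Theta$. The following questions are not settled here.

\begin{itemize}
\item \textbf{Controls reaching $\partial\omega$.} For controls that are not compactly supported in $\omega$, Theorem \ref{th2} does not cover the case where $\Gamma\subset\overline\omega$ and $\Gamma$ meets $\partial\omega$. This case does not arise if $\omega$ and $\Theta$ are $C^1$ with transversal boundaries. In general the inclusion $\Gamma\subset\omega$ is not necessary for such controls, since removing the null set $\Gamma$ from $\omega$ leaves $L^2((0,T)\times\omega)$ unchanged.
\item \textbf{Special sources.} When $\Gamma\not\subset\overline\omega$, we do not describe the exceptional sources that can still be insensitized exactly.
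\item \textbf{Observation up to the boundary.} Estimate \eqref{hold} uses $\Theta\Subset\Omega$. For the linear equation with $\omega\cap\Theta\ne\emptyset$, the approximate results of \cite{ELP} allow $\Theta$ to reach $\partial\Omega$ and also impose constraints on $y(T)$. We have not treated these variants.
\end{itemize}

\end{document}
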